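\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Graded ideals of Cuntz-Pimsner rings]{A short proof of the classification of graded ideals of Cuntz-Pimsner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsen and Ortega classified the graded ideals of the relative Cuntz-Pimsner rings of an $R$-system with condition \textbf{(FS)} by pairs of ideals of $R$. We give a short, self-contained proof. A recursive membership test shows that a graded ideal is determined by its pair, and an explicit formula in the Fock space produces the ideal of a given pair. The description of quotients, sums and intersections, the classification of graded representations and the \emph{Graded Uniqueness Theorem} each follow in a few lines. We also correct the original formula for the intersection of infinitely many graded ideals.
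\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The $C^*$-algebras which Pimsner \cite{PI} attached to $C^*$-correspondences, and their relative versions due to Muhly and Solel \cite{MS}, carry a gauge action of the circle. Katsura \cite{KS} showed that their gauge-invariant ideals are parametrized by pairs of ideals of the coefficient algebra. In \cite{CO} Carlsen and Ortega developed a parallel theory over an arbitrary ring $R$. It starts from two bimodules $P$, $Q$ and a pairing $\psi:P\otimes Q\to R$, and covers Leavitt path algebras and crossed products by automorphisms. Their main theorem \cite[Theorem 7.27]{CO} says that, under a condition called \textbf{(FS)}, the graded ideals of a relative Cuntz-Pimsner ring $\cO_{(P,Q,\psi)}(K)$ correspond to the $T$-pairs $(I,J)$ with $K\subseteq J$.

The proof in \cite{CO} has three stages. Injective graded representations are classified through a study of the finite rank operators on all the tensor powers of $Q$. The general case is reduced to the injective one by means of quotient systems. Finally, sums and intersections are computed from coproducts and products of representations. We know of no other proof for rings. For $C^*$-algebras, Kakariadis \cite{KA} has given a short treatment of the injective case, and Frei \cite{FR} obtains the whole classification by reduction to that case.

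The proof given here consists of two observations about the Toeplitz ring $\cT$. The pair of an ideal $H$ of $\cT$ is given by $I_H=R\cap H$ and $J_H=R\cap(H+QP)$. The first observation is that for an element $x$ of degree zero with constant term $r\in R$,
\[
x\in H\iff r\in J_H\ \text{ and }\ PxQ\subseteq H.
\]
The elements of $PxQ$ are shorter than $x$, so a graded ideal is determined by its pair. The second observation is that the ideal of a $T$-pair $(I,J)$ can be written down. If $F=\bigoplus_n F_n$ is the Fock space, it is
\[
\cH(I,J)=\{x\in\cT : x\cdot F\subseteq FJ,\text{ and }x\cdot F_n\subseteq FI\text{ for all large }n\}.
\]
This makes the following parts of the earlier arguments unnecessary.
\begin{enumerate}
\item There is no separate injective case and no reduction to it. Both observations apply to all pairs at once, and quotient systems occur only because the statement of the theorem refers to them.
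\item Finite rank operators on higher tensor powers do not occur, nor does condition \textbf{(FS)} for those powers.
\item No normal form is needed for the elements of $\cT$, or of an ideal given by generators. The pair of $\cH(I,J)$ is computed from its definition.
\item Sums of ideals need no further computation. The formula for $\cH(I,J)$ also applies to a sum of $T$-pairs, and this replaces the material from Lemma 7.13 to Proposition 7.19 of \cite{CO}.
\end{enumerate}

Several ingredients come from earlier work. Shortening $x$ by passing to $PxQ$, and recovering it with units from $QP$, is the method of Kakariadis \cite{KA}; our membership test is a form of his inductive step which needs no injectivity. The use of $x-ex$ in its proof also appears in Mukohara and Suzuki \cite[Lemma 3.1]{MSu}. The ideal $\cH(0,J)$ is an analog of the ideal of compact operators on $FJ$ used in \cite{MS}, and Viselter \cite{VI} defines Cuntz-Pimsner algebras of subproduct systems by a vanishing condition on the high levels of the Fock space. For elements of $R$, the conditions defining $\cH(I,J)$ are those of \cite[Proposition 7.15]{CO}. The descending induction in Proposition \ref{prop:exist} follows the idea of \cite[Proposition 3.22]{CO} and \cite[Proposition 4.9]{KS1}. Our contribution is to take the formula for $\cH(I,J)$, on all of $\cT$, as the definition of the inverse map, and to derive the whole theorem from it and the test.

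One clause of the original theorem needs a correction. According to \cite[Proposition 7.19(1) and Theorem 7.27]{CO}, the componentwise intersection of any non-empty family of $T$-pairs is a $T$-pair, and corresponds to the intersection of the ideals. For infinite families it need not be a $T$-pair (Example \ref{exam:infinite}). We prove a formula which holds for all families. It agrees with that of \cite{CO} whenever the componentwise intersection is a $T$-pair, and in particular for finite families. The other clauses are proved in full, and $K$ is not required to be faithful.

\subsection*{The contents of the paper}

Section 1 sets up the Toeplitz ring, its Fock space and condition \textbf{(FS)}. Section 2 recalls relative Cuntz-Pimsner rings and $T$-pairs and states the classification (Theorem \ref{theor:main}). Section 3 contains the proof, which rests on the membership test (Lemma \ref{lemma:test}) and the computation of the pair of $\cH(I,J)$ (Proposition \ref{prop:exist}). In Section 4 we deduce the classification of graded representations (Corollary \ref{corol:reps}) and the Graded Uniqueness Theorem (Corollary \ref{corol:gut}), and look at graphs. The proofs use no result from the papers cited.

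\section{The Toeplitz ring}

Rings need not have a unit, ideals are two-sided, and $\N=\{1,2,\dots\}$. A product $XY$ of two sets denotes the additive group generated by the products $xy$ with $x\in X$ and $y\in Y$. Single elements are treated as one-element sets in this notation.

\subsection{Covariant representations and the Fock space}

\begin{defi}[{\cite[Definitions 1.1, 1.2 and 3.3]{CO}}]
An \emph{$R$-system} $(P,Q,\psi)$ over a ring $R$ consists of two $R$-bimodules and a bimodule homomorphism $\psi:P\otimes_R Q\to R$. A \emph{covariant representation} $(S,T,\sigma,B)$ of it consists of a ring homomorphism $\sigma:R\to B$ and $R$-bimodule homomorphisms $S:P\to B$ and $T:Q\to B$, where $R$ acts on $B$ through $\sigma$, such that
\[
S(p)T(q)=\sigma(\psi(p\otimes q))\qquad(p\in P,\ q\in Q).
\]
It is \emph{surjective} if $\sigma(R)$, $T(Q)$ and $S(P)$ generate $B$. A surjective representation is \emph{graded} if $B$ has a $\Z$-grading in which these three sets have degrees $0$, $1$ and $-1$.
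\end{defi}

We fix a ring $R$ and an $R$-system $(P,Q,\psi)$. The \emph{Toeplitz ring} $\cT$ has generators $[r]$, $[p]$, $[q]$ for $r\in R$, $p\in P$, $q\in Q$, subject to the relations which say that the three bracket maps form a covariant representation. Covariant representations on $B$ thus correspond to ring homomorphisms $\cT\to B$, which is the property characterizing the Toeplitz ring in \cite{CO}. Give $[r]$, $[q]$, $[p]$ the degrees $0$, $1$, $-1$. The relations are then homogeneous, so $\cT=\bigoplus_{d\in\Z}\cT^{(d)}$ is a graded ring.

The \emph{Fock space} will be the tensor ring of $Q$ over $R$ with a new unit adjoined:
\[
F=\bigoplus_{n\ge0}F_n,\qquad F_0=\Z1\oplus R,\qquad F_n=Q^{\otimes n}\quad(n\in\N).
\]
Notice that $F_{n+1}=QF_n$ for all $n\geq0$. Because of the unit, no non-degeneracy assumption on $R$ will be needed.

\begin{lem}[{Cf. \cite{PI} and \cite[Proposition 2.5]{CO}}]\label{lemma:fock}
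The Fock space is a graded left $\cT$-module with
\[
[r]\cdot\xi=r\xi,\qquad [q]\cdot\xi=q\xi,\qquad [p]\cdot F_0=0,\qquad [p]\cdot(q\xi)=\psi(p\otimes q)\xi
\]
for $r\in R$, $q\in Q$, $p\in P$ and $\xi\in F$. The action commutes with right multiplication by $R$.
\end{lem}

\begin{proof}
Define $S(p)$ to be $0$ on $F_0$, to be $q\mapsto\psi(p\otimes q)$ on $F_1$, and to be $q\otimes\xi\mapsto\psi(p\otimes q)\xi$ on $Q\otimes_R F_n$ for $n\in\N$. Since $\psi$ is right $R$-linear, $S(p)$ is well defined and $S(p)(q\xi)=\psi(p\otimes q)\xi$ for all $\xi\in F$. Let $\sigma(r)$ and $T(q)$ be left multiplication by $r$ and $q$. Evaluating on $F_0$ and on the elements $q\xi$ shows that $S$ is additive, that $S(rp)=\sigma(r)S(p)$ and $S(pr)=S(p)\sigma(r)$, and that $S(p)$ is right $R$-linear. So $(S,T,\sigma,\operatorname{End}(F_R))$ is a covariant representation. The operators $\sigma(r)$, $T(q)$, $S(p)$ have degrees $0$, $1$, $-1$.
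\end{proof}

\subsection{Condition \textbf{(FS)}}

Let $\cF_P(Q)$ be the additive span of the operators $\theta_{q,p}:q'\mapsto q\psi(p\otimes q')$ on $Q$, and let $\cF_Q(P)$ be that of the operators $\theta_{p,q}:p'\mapsto\psi(p'\otimes q)p$ on $P$.

\begin{defi}[{\cite[Definition 3.4]{CO}}]
Condition \textbf{(FS)} holds if each finite subset of $Q$ is fixed pointwise by an element of $\cF_P(Q)$, and each finite subset of $P$ is fixed pointwise by an element of $\cF_Q(P)$.
\end{defi}

\emph{From now on we assume that $(P,Q,\psi)$ satisfies} \textbf{(FS)}.

As $[r]\cdot1=r$ and $[q]\cdot 1=q$, both $R$ and $Q$ embed in $\cT$. So does $P$, because $[p]=0$ implies $\psi(p\otimes q)=0$ for all $q$, and then $p=0$ by \textbf{(FS)}. We therefore drop the brackets, so that $PQ\subseteq R$. A word of length at least two in the generators can be shortened if it contains a letter from $R$ or a subword $pq$. Hence
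\begin{equation}\label{eq:span}
\cT=R+\sum_{m+n\ge1}Q^mP^n,
\end{equation}
where $m,n\geq 0$ and a factor with exponent $0$ is omitted. The term $Q^mP^n$ has degree $m-n$.

\begin{lem}\label{lemma:units}
The following hold in $\cT$.
\begin{enumerate}
\item For finitely many $x_i\in Q+Q\cT$ there is $e\in QP$ with $ex_i=x_i$ for all $i$. For finitely many $x_i\in P+\cT P$ there is $f\in QP$ with $x_if=x_i$ for all $i$.
\item Each $\Theta\in\cF_P(Q)$ is left multiplication by a unique element $\pi(\Theta)$ of $QP$, and $\pi(\theta_{q,p})=qp$.
\item Let $I$ be an ideal of $R$, $q\in Q$ and $p\in P$. Then $q\in QI$ if and only if $Pq\subseteq I$, and $p\in IP$ if and only if $pQ\subseteq I$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $qp$ multiplies $Q$ from the left as $\theta_{q,p}$, and $P$ from the right as $\theta_{p,q}$. So (1) follows by applying \textbf{(FS)} to the first, respectively last, letters of the words making up the $x_i$. In (2) only uniqueness remains. If $k\in QP$ and $kQ=0$, then $k=kf\in kQP=0$ by (1). For (3), we have $PQI\subseteq I$, and if $Pq\subseteq I$ then $q=eq\in QPq\subseteq QI$. The statement about $p$ is symmetric.
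\end{proof}

\section{Relative Cuntz-Pimsner rings and $T$-pairs}

\begin{defi}[{\cite[Definitions 3.14--3.16]{CO}}]
Write $\Delta(r)$ for left multiplication by $r\in R$ on $Q$. An ideal $K$ of $R$ is \emph{$\psi$-compatible} if $\Delta(K)\subseteq\cF_P(Q)$, and such an ideal is \emph{faithful} if $\Delta$ is injective on it. For $\psi$-compatible $K$, let $\cT(K)$ be the ideal of $\cT$ generated by the elements $r-\pi(\Delta(r))$, $r\in K$. The \emph{relative Cuntz-Pimsner ring} is
\[
\cO_{(P,Q,\psi)}(K)=\cT/\cT(K).
\]
It is graded, since the generators of $\cT(K)$ have degree $0$.
\end{defi}

An ideal $I$ of $R$ is \emph{$\psi$-invariant} if $PIQ\subseteq I$. In that case Lemma \ref{lemma:units}(3) gives
\begin{equation}\label{eq:inv}
IQ\subseteq QI\qquad\text{and}\qquad PI\subseteq IP.
\end{equation}
Thus ${}_IP=P/IP$ and $Q_I=Q/QI$ are bimodules over $R/I$, and $\psi$ induces an $R/I$-system $({}_IP,Q_I,\psi_I)$. Its operators $\theta$ are the ones induced by those of $(P,Q,\psi)$, so it satisfies \textbf{(FS)}.

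\begin{defi}[{\cite[Definition 7.5]{CO}}]
A \emph{$T$-pair} is a pair $(I,J)$ of ideals $I\subseteq J$ of $R$ in which $I$ is $\psi$-invariant and $J_I=J/I$ is $\psi_I$-compatible and faithful. Pairs are ordered by componentwise inclusion.
\end{defi}

Let $I$ be $\psi$-invariant, $r\in R$ and $k\in QP$. By Lemma \ref{lemma:units}(3),
\begin{equation}\label{eq:agree}
r\text{ and }k\text{ agree on }Q_I\iff(r-k)Q\subseteq QI\iff P(r-k)Q\subseteq I.
\end{equation}
Hence two ideals $I\subseteq J$ form a $T$-pair exactly when
\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item $PIQ\subseteq I$;\label{T1}
\item for each $r\in J$ there is $k\in QP$ with $P(r-k)Q\subseteq I$;\label{T2}
\item if $r\in J$ and $PrQ\subseteq I$, then $r\in I$.\label{T3}
\end{enumerate}
If \ref{T1} and \ref{T2} hold, we call $(I,J)$ a \emph{weak $T$-pair}.

\begin{defi}
The \emph{pair} of an ideal $H$ of $\cT$ is $\omega_H=(I_H,J_H)$, where
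\[
I_H=R\cap H\qquad\text{and}\qquad J_H=R\cap(H+QP).
\]
These are ideals of $R$, because $H$ and $QP$ are $R$-subbimodules of $\cT$. The pair $\omega_H^K$ of an ideal $H$ of $\cO_{(P,Q,\psi)}(K)$ is the pair of its preimage in $\cT$ (cf. \cite[Definition 7.21]{CO}). In the other direction, for ideals $I\subseteq J$ of $R$ we put
\begin{equation}\label{eq:H}
\cH(I,J)=\{x\in\cT: x\cdot F\subseteq FJ,\text{ and }x\cdot F_n\subseteq FI\text{ for all large }n\}.
\end{equation}
\end{defi}

Both constructions clearly preserve inclusion. We can now state the classification.

\begin{theor}[{Cf. \cite[Theorem 7.27]{CO}}]\label{theor:main}
Let $(P,Q,\psi)$ be an $R$-system satisfying \textbf{(FS)}, and let $K$ be a $\psi$-compatible ideal of $R$.
\begin{enumerate}
\item The map $H\mapsto\omega^K_H$ is an order isomorphism from the graded ideals of $\cO_{(P,Q,\psi)}(K)$ onto the $T$-pairs $(I,J)$ with $K\subseteq J$. Its inverse is $(I,J)\mapsto\cH(I,J)/\cT(K)$.
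\item For such a $T$-pair, the quotient maps of $R$, $P$ and $Q$ induce a surjective graded homomorphism
\[
\cO_{(P,Q,\psi)}(K)\longrightarrow\cO_{({}_IP,Q_I,\psi_I)}(J_I)
\]
with kernel $\cH(I,J)/\cT(K)$.
\end{enumerate}
Moreover, let $(H_\lambda)_{\lambda\in\Lambda}$ be a non-empty family of graded ideals of $\cO_{(P,Q,\psi)}(K)$, with pairs $(I_\lambda,J_\lambda)$.
\begin{enumerate}[start=3]
\item Put $I=\sum I_\lambda$ and $J=\sum J_\lambda$. The pair of $\sum H_\lambda$ is $(I',J)$, where $I'$ is the set of $r\in J$ such that
\[
rQ^{\otimes m}\subseteq Q^{\otimes m}J\text{ for all }m\in\N,\qquad rQ^{\otimes n}\subseteq Q^{\otimes n}I\text{ for some }n\in\N.
\]
\item Put $I=\bigcap I_\lambda$ and $J=\bigcap J_\lambda$. The pair of $\bigcap H_\lambda$ is $(I,J')$, where
\[
J'=\{r\in J: P(r-k)Q\subseteq I\text{ for some }k\in QP\}.
\]
We have $J'=J$ if and only if $(I,J)$ is a $T$-pair, and this is the case whenever $\Lambda$ is finite.
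\end{enumerate}
\end{theor}

\begin{rema}
In \cite{CO} the inverse map is defined as the kernel in (2), and $I'$ is expressed through the action of $r$ on the modules $Q_I^{\otimes m}$. The two expressions for $I'$ agree because $Q_I^{\otimes m}=Q^{\otimes m}/Q^{\otimes m}I$. Indeed, the kernel of $Q^{\otimes m}\to Q_I^{\otimes m}$ is spanned by the elementary tensors with a factor in $QI$, and by \eqref{eq:inv} these span $Q^{\otimes m}I$.
\end{rema}

\section{Graded ideals}

We prove Theorem \ref{theor:main} by working in $\cT$. The ideal $K$ enters only at the end of the section.

\subsection{The pair of an ideal}

\begin{lem}[{Cf. \cite{KA}}]\label{lemma:test}
Let $H$ be an ideal of $\cT$, and let $x=r+y$ with $r\in R$ and $y\in\sum_{n\ge1}Q^nP^n$. Then $x\in H$ if and only if $r\in J_H$ and $PxQ\subseteq H$.
\end{lem}

\begin{proof}
Suppose $x\in H$. Then $PxQ\subseteq H$. Use Lemma \ref{lemma:units}(1) to choose $e\in QP$ with $ey=y$. Then $r-er=x-ex\in H$ and $er\in QP$, so $r\in J_H$.

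Conversely, suppose that $r-k\in H$ with $k\in QP$, and that $PxQ\subseteq H$. The element $z=k+y$ is congruent to $x$ modulo $H$, so $PzQ\subseteq H$. By Lemma \ref{lemma:units}(1) there are $e,f\in QP$ with $z=ezf$. Hence $z\in Q(PzQ)P\subseteq H$, and so $x\in H$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $H$ be an ideal of $\cT$. Then $\omega_H$ is a $T$-pair, and $H$ contains every graded ideal $G$ of $\cT$ with $\omega_G\subseteq\omega_H$.
\end{prop}

\begin{proof}
If $r-k\in H$ with $r\in R$ and $k\in QP$, then $P(r-k)Q\subseteq R\cap H=I_H$. This gives \ref{T2} and, with $k=0$, \ref{T1}. Condition \ref{T3} follows from Lemma \ref{lemma:test} with $y=0$.

Put $C_n=R+QP+\dots+Q^nP^n$. Then $PC_{n+1}Q\subseteq C_n$, and $\cT^{(0)}=\bigcup_{n\geq0} C_n$ by \eqref{eq:span}. We have $G\cap C_0=I_G\subseteq H$. Assume that $G\cap C_n\subseteq H$, and write $x\in G\cap C_{n+1}$ as $r+y$ as in Lemma \ref{lemma:test}. That lemma, applied to $G$, gives $r\in J_G\subseteq J_H$ and $PxQ\subseteq G\cap C_n\subseteq H$. Applied to $H$, it then gives $x\in H$. By induction, $G\cap\cT^{(0)}\subseteq H$.

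If $x\in G$ has degree $d>0$, then $x\in Q(Px)$ by \eqref{eq:span} and Lemma \ref{lemma:units}(1), and $Px\subseteq G\cap\cT^{(d-1)}$. If $d<0$, then likewise $x\in(xQ)P$ and $xQ\subseteq G\cap\cT^{(d+1)}$. Induction on $|d|$ shows that $H$ contains all homogeneous elements of $G$, so $G\subseteq H$.
\end{proof}

\subsection{The ideal of a pair}

For a weak $T$-pair $(I,J)$ let
\[
D(I,J)=\{r-k: r\in J,\ k\in QP,\ P(r-k)Q\subseteq I\}.
\]
By \ref{T1} this set contains $I$.

\begin{prop}\label{prop:exist}
Let $(I,J)$ be a weak $T$-pair. Then $H=\cH(I,J)$ is a graded ideal of $\cT$ which contains $D(I,J)$, and we have $I\subseteq I_H$ and $J_H=J$. If $(I,J)$ is a $T$-pair, then also $I_H=I$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:fock}, $FI$ and $FJ$ are graded $\cT$-submodules of $F$, with degree zero parts $I$ and $J$. Each element of $\cT$ shifts degrees by a bounded amount, so $H$ is an ideal. The homogeneous components of an element of $\cT$ map $F_n$ into different summands of $F$, so $H$ is graded.

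Repeated use of \eqref{eq:inv} gives $IF\subseteq FI$. For $r-k\in D(I,J)$ we therefore have, by \eqref{eq:agree},
\[
(r-k)\cdot F_0=rF_0\subseteq J\qquad\text{and}\qquad(r-k)\cdot (QF)\subseteq QIF\subseteq FI.
\]
Thus $D(I,J)\subseteq H$. It follows that $I\subseteq I_H$ and, by \ref{T2}, that $J\subseteq J_H$. Conversely, if $r-k\in H$ with $r\in R$ and $k\in QP$, then $r=(r-k)\cdot1\in FJ\cap F_0=J$. So $J_H=J$.

Now assume \ref{T3} and let $r\in I_H$. Put $X_0=\{r\}$ and $X_{n+1}=PX_nQ$. Every $X_n$ lies in $R\cap H\subseteq J_H=J$. For large $n$ we have $X_n\cdot1=P^n\cdot(r\cdot F_n)\subseteq FI$, that is, $X_n\subseteq I$. By \ref{T3}, $X_{n+1}\subseteq I$ implies $X_n\subseteq I$. Descending to $n=0$ gives $r\in I$.
\end{proof}

\begin{corol}\label{corol:adjoint}
Let $(I,J)$ be a weak $T$-pair. For every ideal $H$ of $\cT$,
\begin{equation}\label{eq:adjoint}
\cH(I,J)\subseteq H\iff (I,J)\subseteq\omega_H.
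\end{equation}
In particular, $\cH(I,J)$ is generated as an ideal by $D(I,J)$.
\end{corol}

\begin{proof}
Proposition \ref{prop:exist} gives the implication from left to right. Since $\omega_H$ is a $T$-pair, it also shows that $\cH(I_H,J_H)$ is a graded ideal with pair $\omega_H$. So if $(I,J)\subseteq\omega_H$, then $\cH(I,J)\subseteq\cH(I_H,J_H)\subseteq H$ by Proposition \ref{prop:unique}. For the last claim, the ideal generated by $D(I,J)$ lies in $\cH(I,J)$ and its pair contains $(I,J)$, so \eqref{eq:adjoint} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:main}]
(1): By Propositions \ref{prop:unique} and \ref{prop:exist}, $H\mapsto\omega_H$ is an order isomorphism from the graded ideals of $\cT$ onto the $T$-pairs, with inverse $\cH$. By \eqref{eq:agree} and Lemma \ref{lemma:units}(2), $(0,K)$ is a weak $T$-pair with $D(0,K)=\{r-\pi(\Delta(r)):r\in K\}$. Corollary \ref{corol:adjoint} now shows that $\cT(K)=\cH(0,K)$, and that $\cT(K)\subseteq H$ if and only if $K\subseteq J_H$. The graded ideals of $\cT$ containing $\cT(K)$ are the preimages of the graded ideals of $\cO_{(P,Q,\psi)}(K)$, so (1) follows. In the rest of the proof we identify each $H_\lambda$ with its preimage.

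(2): A covariant representation which vanishes on $I$ also vanishes on $QI$ and $IP$, so it is the same thing as a covariant representation of $({}_IP,Q_I,\psi_I)$. The Toeplitz ring of this system is therefore $\cT$ modulo the ideal generated by $I$. By \eqref{eq:agree}, \ref{T2} and Lemma \ref{lemma:units}(2) for the quotient system, the image of $D(I,J)$ in this ring is exactly the set of relators defining $\cO_{({}_IP,Q_I,\psi_I)}(J_I)$. Since $D(I,J)$ contains $I$ and generates $\cH(I,J)$, the canonical graded surjection $\cT\to\cO_{({}_IP,Q_I,\psi_I)}(J_I)$ has kernel $\cH(I,J)$. This kernel contains $\cT(K)$ by (1).

(3): Conditions \ref{T1} and \ref{T2} pass to sums, so $(I,J)$ is a weak $T$-pair. By \eqref{eq:adjoint}, an ideal contains $\cH(I,J)$ if and only if it contains every $\cH(I_\lambda,J_\lambda)=H_\lambda$. Hence $\sum H_\lambda=\cH(I,J)$, and by Proposition \ref{prop:exist} its pair is $(R\cap\cH(I,J),J)$. By \eqref{eq:inv}, an inclusion $rF_n\subseteq F_nI$ persists when $n$ is increased. So the equality $R\cap\cH(I,J)=I'$ is just \eqref{eq:H}, read degree by degree.

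(4): Clearly $R\cap\bigcap H_\lambda=I$. For $r\in R$ and $k\in QP$ we have $P(r-k)Q\subseteq R$, so Lemma \ref{lemma:test} says that $r-k\in\bigcap H_\lambda$ if and only if $r\in J$ and $P(r-k)Q\subseteq I$. Thus $(I,J')$ is the pair of $\bigcap H_\lambda$, and in particular a $T$-pair. If $(I,J)$ is a $T$-pair, then $J'=J$ by \ref{T2}. Finally, let $\Lambda$ be finite and $r\in J$. Choose $k_\lambda\in QP$ with $r-k_\lambda\in H_\lambda$, and $e\in QP$ with $ek_\lambda=k_\lambda$ for all $\lambda$. Then $r-er=(r-k_\lambda)-e(r-k_\lambda)$ lies in every $H_\lambda$, so $r\in J'$.
\end{proof}

\section{Graded representations and the Graded Uniqueness Theorem}

\subsection{Graded covariant representations}

Let $(S,T,\sigma,B)$ be a covariant representation, and let $\eta:\cT\to B$ be the corresponding homomorphism. The \emph{pair of the representation} is the $T$-pair
\[
\omega_{\ker\eta}=\bigl(\ker\sigma,\ \sigma^{-1}(T(Q)S(P))\bigr).
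\]

\begin{corol}[{Cf. \cite[Theorems 3.29 and 7.11]{CO}}]\label{corol:reps}
Let $(I,J)$ be a $T$-pair. Then $\eta$ factors through $\cO_{({}_IP,Q_I,\psi_I)}(J_I)$ if and only if $(I,J)\subseteq\omega_{\ker\eta}$. The induced homomorphism is then unique, and it is an isomorphism if and only if the representation is surjective and graded and has pair $(I,J)$.
\end{corol}

\begin{proof}
By Theorem \ref{theor:main}(2) with $K=0$, the ring in question is $\cT/\cH(I,J)$. This gives uniqueness, and turns the first claim into \eqref{eq:adjoint}. The induced map is bijective exactly when $\eta$ is onto and $\ker\eta=\cH(I,J)$. This equality means that $\ker\eta$ is graded and has pair $(I,J)$, and a surjective representation is graded if and only if $\ker\eta$ is.
\end{proof}

\begin{corol}[{The Graded Uniqueness Theorem, cf. \cite[Theorem 4.7]{CO}}]\label{corol:gut}
Let $K$ be a faithful $\psi$-compatible ideal of $R$. Then $R$ embeds in $\cO_{(P,Q,\psi)}(K)$, and the following are equivalent:
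\begin{enumerate}
\item Every graded homomorphism from $\cO_{(P,Q,\psi)}(K)$ to a $\Z$-graded ring which is injective on $R$ is injective.
\item $K$ is maximal among the faithful $\psi$-compatible ideals of $R$.
\end{enumerate}
\end{corol}

\begin{proof}
The pair $(0,J)$ is a $T$-pair if and only if $J$ is $\psi$-compatible and faithful. Hence $(0,K)$ is the least $T$-pair occurring in Theorem \ref{theor:main}(1). It is therefore the pair of the zero ideal, and so $R$ embeds. The kernels of graded homomorphisms are the graded ideals, so (1) says that $(0,K)$ is the only $T$-pair $(0,J)$ with $K\subseteq J$. This is (2).
\end{proof}

When there is a largest faithful $\psi$-compatible ideal $K$, the ring $\cO_{(P,Q,\psi)}(K)$ is \emph{the Cuntz-Pimsner ring} of the system. For this $K$, Corollary \ref{corol:gut} gives \cite[Corollary 5.4]{CO}, and Theorem \ref{theor:main} describes the graded ideals of the Cuntz-Pimsner ring.

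\subsection{Examples}

We finish with the case of graphs, which also shows why Theorem \ref{theor:main}(4) has the form it has.

\begin{exem}\label{exam:graph}
Consider a directed graph with source and range maps $s$ and $t$. Over a field, let $R$ have a basis of orthogonal idempotents indexed by the vertices, let $Q$ have the edges $a$ as a basis, and let $P$ have a basis of symbols $a^*$. Define the bimodule structures and $\psi$ by
\[
s(a)a=a=a\,t(a),\qquad t(a)a^*=a^*=a^*s(a),\qquad\psi(a^*\otimes b)=\delta_{a,b}\,t(a).
\]
Finite sums of the operators $\theta_{a,a^*}$ and $\theta_{a^*,a}$ show that \textbf{(FS)} holds. Ideals $I\subseteq J$ of $R$ are spanned by sets of vertices $U\subseteq V$. Call an edge \emph{outer} if its range is not in $U$. An element of $QP$ annihilates all but finitely many edges, so \ref{T1}--\ref{T3} become:
\begin{enumerate}
\item no vertex of $U$ emits an outer edge, that is, $U$ is hereditary;
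\item each vertex of $V$ emits only finitely many outer edges;
\item each vertex of $V\setminus U$ emits at least one outer edge.
\end{enumerate}
Let $K$ be spanned by the regular vertices, which are those emitting a finite, non-zero number of edges. Then $\cO_{(P,Q,\psi)}(K)$ is the Leavitt path algebra \cite[Example 5.8]{CO}. If $K\subseteq J$, the three conditions say that $U$ is hereditary and saturated, and that $V$ consists of $U$, the regular vertices and a set of breaking vertices of $U$. This is Tomforde's parametrization \cite[Theorem 5.7(1)]{TF}.
\end{exem}

\begin{exem}\label{exam:infinite}
Take the graph with vertices $v,w_1,w_2,\dots$ and one edge from $v$ to each $w_i$, and let $K=0$. For $n\in\N$ put $U_n=\{w_i:i>n\}$ and $V_n=U_n\cup\{v\}$. Relative to $U_n$, the vertex $v$ emits exactly $n$ outer edges and the other vertices emit none. By Example \ref{exam:graph}, each $(U_n,V_n)$ defines a $T$-pair. The componentwise intersection of these pairs is $(\emptyset,\{v\})$, which violates \ref{T2} because $v$ emits infinitely many edges. By Theorem \ref{theor:main}(4), the intersection of the corresponding graded ideals has pair $(0,0)$, so it is zero.
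\end{exem}

\end{document}
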